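\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Exact likelihood ratio inference for order-restricted\\ multivariate normal means with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order restrictions on several mean vectors arise when multiple responses are recorded at increasing doses of a treatment.
For normal data with a completely unknown covariance matrix, the exact size of the likelihood ratio test has been known since the 1960s when there is one response or there are two groups.
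In the remaining cases, the likelihood must be maximized by solving a nonconvex problem, and the literature has relied on substitute statistics with simulated critical values.
In this paper, we determine the exact finite-sample size of the likelihood ratio test of homogeneity, and of the likelihood ratio test of the restriction itself.
The results hold for any number of groups and responses, any connected partial order on the groups, and any proper cone ordering the responses.
Both least favourable distributions are products of a Wilks variable and a beta mixture whose weights are the univariate level probabilities.
We also give a similar and unbiased test that dominates the homogeneity test.
Finally, we show that a stationary point of the restricted likelihood is its unique global maximizer whenever an observable determinant ratio is below $4$, and that this constant is sharp.
\end{abstract}

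\section{Introduction} \label{sec:intro}

Order-restricted inference uses prior knowledge about the direction of an effect without imposing a parametric form on it.
For a single normal response, its basic tool is the likelihood ratio test of \cite{Bartholomew:1961}, whose null distribution is a mixture of beta distributions; see \cite{Robertson/Wright/Dykstra:1988}.
We consider the multivariate version of this problem, in which $k$ mean vectors in $\R^p$ are ordered and their common covariance matrix is unknown.
Our purpose is to calibrate and compute the likelihood ratio tests in this model.

Two difficulties stand in the way.
The null distributions depend on the unknown covariance matrix, so a least favourable case must be identified.
In addition, when $p\geqslant2$ and $k\geqslant3$, the restricted maximum likelihood estimator (MLE) is no longer a projection in a metric that can be read off the data.
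\cite{Sasabuchi/Tanaka/Tsukamoto:2003} therefore worked with a different statistic.
To our knowledge, the size of the likelihood ratio tests has remained unknown in all these cases.

Our main results, Theorems~\ref{thm:homogeneity} and~\ref{thm:fit}, give these sizes explicitly.
They extend the one-sided theory of \cite{Perlman:1969}, which corresponds to $k=2$, to any number of groups.
Theorem~\ref{thm:mle} addresses the computational difficulty with a sharp condition for global optimality.

\subsection{Order-restricted multivariate means}

Suppose that independent samples of sizes $N_1,\dots,N_k$ are drawn from $\mathcal N_p(\mu_i,\Sigma)$, $i=1,\dots,k$.
Given a partial order $\prec$ on the groups and a closed convex cone $K\subset\R^p$, the order restriction is
\begin{equation} \label{eq:order}
\mu_j-\mu_i\in K\qquad\text{whenever } i\prec j .
\end{equation}
The standard example is the simple order $1\prec\dots\prec k$ with $K=[0,\infty)^p$, under which every response increases with the dose.

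It is convenient to pass to a canonical form.
Let $n=k-1$ and $\nu=\sum_iN_i-k$, and let $H$ be a $k\times n$ matrix with orthonormal columns orthogonal to $(\sqrt{N_1},\dots,\sqrt{N_k})^\top$.
With $\bar Y_i$ the sample means, define the $p\times n$ matrices
$$
X=(\sqrt{N_1}\,\bar Y_1,\dots,\sqrt{N_k}\,\bar Y_k)H,\qquad M=(\sqrt{N_1}\,\mu_1,\dots,\sqrt{N_k}\,\mu_k)H ,
$$
and let $S$ be the within-group matrix of sums of squares and products.
Homogeneity of the means becomes $M=0$, and \eqref{eq:order} becomes $M\in\K$ for a closed convex cone $\K\subset\R^{p\times n}$.
Both hypotheses are unchanged when a common vector is added to the means.
After maximizing over this vector and over $\Sigma$, the likelihood is proportional to a negative power of $\det\Gamma(M)$, where
\begin{equation} \label{eq:Gamma}
\Gamma(M):=S+(X-M)(X-M)^\top .
\end{equation}

When $\Sigma$ is known, the restricted MLE is a projection, namely the multivariate isotonic regression of \cite{Sasabuchi/Inutsuka/Kulatunga:1983}.
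For unknown $\Sigma$, \cite{Sasabuchi/Tanaka/Tsukamoto:2003} replaced $\Sigma$ by $S$ in the corresponding statistic.
They studied the supremum over $\Sigma$ of its null tail probability and estimated critical values by simulation.
Statistics of this kind were developed further by \cite{Sasabuchi:2007}, \cite{Hu/Banerjee:2012} and \cite{Bazyari/Pesarin:2013}.
\cite{Hu:2016} gave conditions for the restricted MLE together with bounds on the $p$-values of an ad hoc test, and \cite{Hu:2018} proposed a pseudo restricted MLE.
For the likelihood ratio itself, one can always use the critical value of the unrestricted Wilks test, as in the general bounds of \cite{Dufour/Khalaf:2002}, but that value takes no account of the order.

\subsection{Objectives and paper organization}

We consider the nested hypotheses
$$
H_0:M=0,\qquad H_1:M\in\K,\qquad H_2:M\in\R^{p\times n}.
$$
Write $Q(\K):=\min_{M\in\K}\det\Gamma(M)$.
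The likelihood ratio tests of $H_0$ against $H_1$, and of $H_1$ against $H_2$, reject for small values of
\begin{equation} \label{eq:stats}
\Lambda_{01}(\K):=\frac{Q(\K)}{\det(S+XX^\top)}\qquad\text{and}\qquad\Lambda_{12}(\K):=\frac{\det S}{Q(\K)},
\end{equation}
respectively.
We seek the supremum of each rejection probability over the corresponding null hypothesis.

Our approach is to place $\K$ between two cones for which the statistics are pivotal, and to reach these cones by letting $\Sigma$ degenerate.
This device is due to \cite{Perlman:1969}, and \cite{Sasabuchi/Tanaka/Tsukamoto:2003} used it for their statistic.
It does not require a formula for the MLE.
We show that for the determinant criterion the limiting statistics split into independent beta factors.
For the smaller of the two cones, this rests on an invariance property of conic intrinsic volumes from \cite{Amelunxen/Lotz/Walvin:2020}.

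In \S\ref{sec:assumptions}, we state our assumptions.
In \S\ref{sec:tests}, we give the sizes of both tests and discuss power.
The computation of the MLE is treated in \S\ref{sec:mle}, and \S\ref{sec:discussion} describes the limits of our results.
All proofs are in Appendix~\ref{app:proofs}.

We write $B_{r,s}$ for a variable distributed as $\chi_r^2/(\chi_r^2+\chi_s^2)$, where the two chi-squared variables are independent and $B_{r,0}=1$.
The Wilks variable is $U_{p,n,\nu}:=\prod_{i=1}^pB_{\nu-i+1,n}$.
Factors in products of such variables are always independent.

\section{Assumptions} \label{sec:assumptions}

The first assumption is the canonical form of the multivariate linear model.
It covers regression designs as well as the one-way layout.

\begin{assumption} \label{ass:model}
Let $n\geqslant1$ and $\nu\geqslant p\geqslant2$.
The $p\times(n+\nu)$ matrix $W=(X,Z)$ has independent normal columns with a common positive definite covariance matrix $\Sigma$, with $\E X=M$ and $\E Z=0$, and $S=ZZ^\top$.
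The set $\K\subset\R^{p\times n}$ is a closed convex cone.
\end{assumption}

The other two assumptions relate $\K$ to a univariate restriction.
Call $(a,b)\in\R^p\times\R^p$ a \emph{reducing pair} if $a^\top b=1$ and the projection $P:=ba^\top$ satisfies $PM\in\K$ for all $M\in\K$.
Its \emph{univariate cone} is the closed convex cone
\begin{equation} \label{eq:C}
C:=\{m\in\R^n:bm^\top\in\K\}=\{M^\top a:M\in\K\}.
\end{equation}
The two descriptions agree because $PM=b(M^\top a)^\top$ and $(bm^\top)^\top a=m$.

\begin{assumption} \label{ass:outer}
There is a reducing pair such that $bm_0^\top$ is an interior point of $\K$ for some $m_0\in\R^n$.
\end{assumption}

\begin{assumption} \label{ass:inner}
There is a reducing pair such that $M^\top a\neq0$ for every nonzero $M\in\K$.
\end{assumption}

The two pairs may differ.
Whenever one of these assumptions is invoked, $a$, $b$, $P$ and $C$ refer to the pair that it provides.
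Corollaries~\ref{cor:cone-order} and~\ref{cor:nested} verify the assumptions for the usual order restrictions.

Our formulas involve the conic intrinsic volumes $v_0(C),\dots,v_n(C)$, also called $\bar\chi^2$ weights, which are nonnegative and sum to one.
If $C$ is the canonical form of the univariate restriction that $\theta_i\leqslant\theta_j$ whenever $i\prec j$, and the order is connected, then $v_j(C)$ is a \emph{level probability}.
It is the probability under homogeneity that the isotonic regression with weights $N_1,\dots,N_k$ takes exactly $j+1$ distinct values.
These numbers are discussed and tabulated in \cite{Robertson/Wright/Dykstra:1988}.
For the simple order with equal sample sizes, $k!\,v_j(C)$ is the number of permutations of $k$ objects with $j+1$ cycles.

\section{Likelihood ratio tests} \label{sec:tests}

For a closed convex cone $C\subset\R^n$ and $\lambda\in(0,1)$, define
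\begin{align}
G_C^+(\lambda)&:=\sum_{j=0}^nv_j(C)\,\Prob\big(B_{\nu+n-j,\,j}\;U_{p-1,n,\nu-1}\leqslant\lambda\big),\label{eq:Gplus}\\
G_C^-(\lambda)&:=\sum_{j=0}^nv_j(C)\,\Prob\big(B_{\nu-p+1+n-j,\,j}\leqslant\lambda\big),\label{eq:Gminus}\\
F_C(\lambda)&:=\sum_{j=0}^nv_j(C)\,\Prob\big(B_{\nu-p+1,\,n-j}\;U_{p-1,n,\nu}\leqslant\lambda\big).\label{eq:F}
\end{align}
These functions are continuous on $(0,1)$.
For a reducing pair and $t>0$, we also set
\begin{equation} \label{eq:path}
A_t:=P+t(I-P),\qquad\Sigma_t:=A_tA_t^\top .
\end{equation}
The matrix $A_t$ has inverse $A_{1/t}$, so $\Sigma_t$ is positive definite.

\subsection{Test of homogeneity}

\begin{theorem} \label{thm:homogeneity}
Suppose that Assumption~\ref{ass:model} holds, and let $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:outer},
$$
\sup_\Sigma\ \Prob_{0,\Sigma}\{\Lambda_{01}(\K)\leqslant\lambda\}=G_C^+(\lambda),
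$$
and the supremum is approached along $\Sigma_t$ as $t\to0$.
\item[(ii)] Under Assumption~\ref{ass:inner},
$$
\inf_\Sigma\ \Prob_{0,\Sigma}\{\Lambda_{01}(\K)\leqslant\lambda\}=G_C^-(\lambda),
$$
and the infimum is approached along $\Sigma_t$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The function $G_C^+$ increases strictly from $0$ to $1$.
For $\alpha\in(0,1)$, the likelihood ratio test of size exactly $\alpha$ therefore rejects $H_0$ when $\Lambda_{01}(\K)\leqslant\lambda_\alpha$, where $G_C^+(\lambda_\alpha)=\alpha$.
The least favourable case is a limit of perfectly correlated responses, since $\Sigma_t\to\|a\|^2bb^\top$ as $t\to0$.
When $n=1$ and $C$ is a half-line, \eqref{eq:Gplus} becomes
$$
\tfrac12\Prob(B_{\nu-p+1,\,p-1}\leqslant\lambda)+\tfrac12\Prob(B_{\nu-p+1,\,p}\leqslant\lambda),
$$
which is the formula of \cite{Perlman:1969}.

The two cones used in the proof are
\begin{equation} \label{eq:envelopes}
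\K^+:=\{M:M^\top a\in C\}\qquad\text{and}\qquad\K^-:=\{bm^\top:m\in C\}.
\end{equation}
For a reducing pair, \eqref{eq:C} gives $\K^-\subset\K\subset\K^+$.
The following lemma identifies the associated distributions.

\begin{lemma} \label{lem:pivots}
Let $C\subset\R^n$ be any closed convex cone, let $a,b\in\R^p$ be nonzero, and define $\K^\pm$ by \eqref{eq:envelopes}.
Under Assumption~\ref{ass:model} with $M=0$, and for every $\Sigma$, the distribution functions of $\Lambda_{01}(\K^+)$, $\Lambda_{01}(\K^-)$ and $\Lambda_{12}(\K^-)$ on $(0,1)$ are $G_C^+$, $G_C^-$ and $F_C$, respectively.
\end{lemma}

\subsection{Test of the order restriction}

When $H_1$ is the null hypothesis, both the mean and the covariance matrix are nuisance parameters.

\begin{theorem} \label{thm:fit}
Under Assumptions~\ref{ass:model} and~\ref{ass:inner}, for every $\lambda\in(0,1)$,
$$
\sup_{M\in\K}\ \sup_\Sigma\ \Prob_{M,\Sigma}\{\Lambda_{12}(\K)\leqslant\lambda\}=F_C(\lambda).
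$$
The supremum is approached at $M=0$ along $\Sigma_t$ as $t\to\infty$.
\end{theorem}

We now apply both theorems to the restriction \eqref{eq:order}.
A closed convex cone is \emph{proper} if it has nonempty interior and contains no line.
A partial order is \emph{connected} if its comparability graph is connected.

\begin{corollary} \label{cor:cone-order}
Consider the one-way layout with $\nu\geqslant p\geqslant2$ and the restriction \eqref{eq:order}, where $\prec$ is connected and $K$ is proper.
Then all conclusions of Theorems~\ref{thm:homogeneity} and~\ref{thm:fit} hold, and the weights $v_j(C)$ are the univariate level probabilities of $\prec$.
In particular, the critical values do not depend on $K$.
\end{corollary}

Thus some responses may increase while others decrease, and symmetric matrix responses may be compared in the L\"owner order, with no change in the critical values.
The responses may also obey different restrictions, provided that one restriction is the strongest or the weakest.

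\begin{corollary} \label{cor:nested}
Suppose that Assumption~\ref{ass:model} holds and that $\K$ consists of the matrices whose $i$th row lies in a closed convex cone $C_i\subset\R^n$, for $i=1,\dots,p$.
\begin{enumerate}
\item[(i)] If $C_1$ has nonempty interior and $C_1\subset C_i$ for all $i$, then Theorem~\ref{thm:homogeneity}(i) holds with $C=C_1$.
\item[(ii)] If $C_p$ contains no line and $C_i\subset C_p$ for all $i$, then Theorems~\ref{thm:homogeneity}(ii) and~\ref{thm:fit} hold with $C=C_p$.
\end{enumerate}
\end{corollary}

The smallest case beyond those of Bartholomew and Perlman has a particularly simple form.

\begin{corollary} \label{cor:small}
For two responses, three groups of equal size and the simple order, let $w(\lambda):=\nu\lambda^{(\nu-1)/2}-(\nu-1)\lambda^{\nu/2}$.
The sizes of the two tests with critical value $\lambda$ are
\begin{align*}
G_C^+(\lambda)&=\tfrac13\lambda^{(\nu-1)/2}+\tfrac12\Prob(B_{\nu-1,3}\leqslant\lambda)+\tfrac16w(\lambda),\\
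F_C(\lambda)&=\tfrac16\lambda^{\nu/2}+\tfrac12\Prob(B_{\nu-1,3}\leqslant\lambda)+\tfrac13w(\lambda).
\end{align*}
\end{corollary}

\subsection{A similar and unbiased test}

The statistic $\Lambda^*:=\Lambda_{01}(\K^+)$ has the closed form
\begin{equation} \label{eq:star}
\Lambda^*=\frac{\det S}{\det(S+XX^\top)}\left\{1+\frac{\dist^2(X^\top a,C)}{a^\top Sa}\right\},
\end{equation}
as shown in the proof of Lemma~\ref{lem:pivots}.
It requires only the usual Wilks statistic and one univariate isotonic regression.

\begin{theorem} \label{thm:power}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:outer} hold.
The test that rejects when $\Lambda^*\leqslant\lambda_\alpha$ has rejection probability exactly $\alpha$ under $H_0$, and at least $\alpha$ under $H_1$, for every $\Sigma$.
It rejects whenever the size $\alpha$ likelihood ratio test does.
If $\K\neq\K^+$, its rejection probability is strictly larger at every $(M,\Sigma)$, and the likelihood ratio test is biased.
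\end{theorem}

This extends the half-space construction of \cite{Tang:1994} for a single mean vector.
\cite{Sasabuchi:2007} and \cite{Hu/Banerjee:2012} obtained analogous improvements of the plug-in test.
The vector $a$ must be chosen before seeing the data.

\section{Computation of the restricted estimator} \label{sec:mle}

The restricted MLE minimizes the ratio $\rho(M):=\det\Gamma(M)/\det S$ over $\K$.
A natural method is to alternate between the mean and the covariance matrix, as in \cite{Oberhofer/Kmenta:1974}.
Starting from $\Gamma_0=S$, let
\begin{equation} \label{eq:algorithm}
M_r:=\argmin_{M\in\K}\ \tr\{(X-M)^\top\Gamma_{r-1}^{-1}(X-M)\},\qquad\Gamma_r:=\Gamma(M_r),\qquad r\geqslant1.
\end{equation}
Each step is a multivariate isotonic regression with a given covariance matrix.
The fixed points are the \emph{stationary points}, that is, the matrices $\hat M\in\K$ such that
\begin{equation} \label{eq:stationary}
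\tr\{(X-\hat M)^\top\Gamma(\hat M)^{-1}(M-\hat M)\}\leqslant0\qquad\text{for all }M\in\K.
\end{equation}
Stationarity alone does not imply optimality.
Even for linear restrictions, \cite{Drton/Richardson:2004} found multimodal likelihoods in a bivariate seemingly unrelated regressions model, where multimodality has vanishing probability in large samples.
The next theorem gives a condition that can be checked on the sample at hand.

\begin{theorem} \label{thm:mle}
Let $S$ be positive definite and let $\K\subset\R^{p\times n}$ be any nonempty closed convex set.
\begin{enumerate}
\item[(i)] The set $\{M\in\R^{p\times n}:\rho(M)\leqslant c\}$ is convex for every $c<4$.
\item[(ii)] A stationary point $\hat M$ with $\rho(\hat M)<4$ is the unique minimizer of $\rho$ over $\K$.
\item[(iii)] If $\rho(M_r)<4$ for some $r$, then the iterates \eqref{eq:algorithm} converge to the unique minimizer.
\item[(iv)] The constant $4$ is sharp. For two increasing responses and three groups of equal size, and for every $c\in(4,8]$, there are data for which the minimum of $\rho$ over $\K$ equals $c$ and is attained at two distinct points.
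\end{enumerate}
\end{theorem}

When the restriction is true, the condition in (iii) typically holds at the first step.

\begin{corollary} \label{cor:mle}
Under Assumption~\ref{ass:model}, for every $M\in\K$ and every $\Sigma$,
$$
\Prob_{M,\Sigma}\{\rho(M_1)\geqslant4\}\leqslant\Prob\{U_{p,n,\nu}\leqslant(1+\ln4)^{-1}\}.
$$
For fixed $p$ and $n$, the right-hand side is $O\{\nu^{pn/2}(1+\ln4)^{-\nu/2}\}$ as $\nu\to\infty$.
\end{corollary}

\begin{remark}
Evaluating $\det\Gamma$ at any point of $\K$ in place of the minimizer can only increase $\Lambda_{01}$.
The homogeneity test therefore keeps its level even when the optimization is incomplete.
For the test of $H_1$ with a critical value $\lambda>1/4$, Theorem~\ref{thm:mle}(i) shows that deciding whether $\Lambda_{12}\geqslant\lambda$ is a convex feasibility problem.
\end{remark}

\section{Discussion} \label{sec:discussion}

Both likelihood ratio tests for ordered multivariate normal means can be calibrated exactly from the level probabilities already used for a single response.
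The additional responses enter only through a Wilks factor and the degrees of freedom.

The interval between $G_C^-$ and $G_C^+$ in Theorem~\ref{thm:homogeneity} shows how conservative the homogeneity test can be at a particular covariance matrix.
The test based on $\Lambda^*$ removes this conservativeness, but it uses the order only through one linear combination of the responses.
The objections of \cite{Perlman/Wu:1999} to improvements of this kind apply to it as well.

Two questions lie outside our results.
First, when the responses obey non-nested restrictions, Assumptions~\ref{ass:outer} and~\ref{ass:inner} may fail.
Lemma~\ref{lem:pivots} still gives valid critical values from any cones of the form \eqref{eq:envelopes} with $\K^-\subset\K\subset\K^+$, but we do not claim that they are sharp.
Second, when the minimum of $\rho$ is at least $4$, we give no guarantee that the iteration \eqref{eq:algorithm} finds it.
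Theorems~\ref{thm:homogeneity}--\ref{thm:power} concern the global minimum and do not depend on this condition.

\appendix
\numberwithin{equation}{section}

\section{Proofs} \label{app:proofs}

We use two standard facts about a closed convex cone $C\subset\R^n$, with metric projection $\Pi_C$.

\begin{enumerate}
\item[(F1)] If $g$ is standard normal in $\R^n$, then $\|g\|^2=\|\Pi_Cg\|^2+\dist^2(g,C)$.
The joint law of the two summands is the mixture, with weights $v_j(C)$, of the laws of independent pairs $(\chi_j^2,\chi_{n-j}^2)$.
See \cite{Shapiro:1985} and \citet[Theorem~3.1]{McCoy/Tropp:2014}.
\item[(F2)] Suppose that $C$ is not a subspace, and let $L$ be a uniformly distributed subspace of dimension $n-r+1$, where $1\leqslant r\leqslant n$.
Then $\Prob(C\cap L\neq\{0\})=2\{v_r(C)+v_{r+2}(C)+\cdots\}$.
This is the conic Crofton formula; see \citet[Section~6.5]{Schneider/Weil:2008}.
\end{enumerate}

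We also record two properties of $Q$.
With $D=X-M$,
\begin{equation} \label{eq:coercive}
\rho(M)=\det(I+D^\top S^{-1}D)\geqslant1+\tr(D^\top S^{-1}D).
\end{equation}
Hence the minimum defining $Q(\K)$ is attained, and it is continuous in $(X,S)$.
Next, replacing $(W,\K)$ by $(AW,A\K)$, for an invertible $p\times p$ matrix $A$, multiplies every determinant in \eqref{eq:stats} by $(\det A)^2$.
Displaying the data as a second argument, we obtain
\begin{equation} \label{eq:equivariance}
\Lambda(\K;W)=\Lambda(A\K;AW)\qquad\text{for }\Lambda\in\{\Lambda_{01},\Lambda_{12}\}.
\end{equation}

The following identity is due to \cite{Amelunxen/Lotz/Walvin:2020}.
We include its short proof.

\begin{lemma} \label{lem:rotation}
Let $T$ be a linear isomorphism from $\R^n$ onto an $n$-dimensional Euclidean space, and let $O$ be Haar distributed on the orthogonal group of $\R^n$.
Then $\E\,v_j(TOC)=v_j(C)$ for every closed convex cone $C$ and every $j$.
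\end{lemma}

\subsubsection*{Proof of Lemma~\ref{lem:rotation}}

The claim is immediate if $C$ is a subspace.
Otherwise, let $L$ be a uniform subspace of dimension $n-r+1$ in the target space, independent of $O$.
Then $TOC\cap L\neq\{0\}$ if and only if $C\cap O^\top T^{-1}L\neq\{0\}$, and $O^\top T^{-1}L$ is uniformly distributed.
By (F2),
$$
\E\sum_{i\geqslant0}v_{r+2i}(TOC)=\sum_{i\geqslant0}v_{r+2i}(C),\qquad r=1,\dots,n.
$$
Subtracting the identities for $r$ and $r+2$, with empty sums equal to zero, proves the claim for $j\geqslant1$.
The case $j=0$ follows because the weights sum to one. \qed

\subsubsection*{Proof of Lemma~\ref{lem:pivots}}

Write the rows of $W$ as $w_i=(x_i,z_i)\in\R^n\times\R^\nu$, and identify $\R^n$ with $\R^n\times\{0\}$.
Let
$$
E_i:=\operatorname{span}(w_1,\dots,w_{i-1}),\qquad E_i':=\R^n+E_i .
$$
Almost surely $z_1,\dots,z_p$ are linearly independent.
Then $\dim E_i=i-1$, $\dim E_i'=n+i-1$ and $\R^n\cap E_i=\{0\}$.
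The distance from $w_i$ to $E_i'$ equals the distance from $z_i$ to the span of $z_1,\dots,z_{i-1}$.
The Gram--Schmidt formula for determinants therefore gives the classical step-down decomposition
\begin{equation} \label{eq:gram}
\det(S+XX^\top)=\prod_{i=1}^p\dist^2(w_i,E_i),\qquad\det S=\prod_{i=1}^p\dist^2(w_i,E_i').
\end{equation}
Put $R_i:=\dist^2(w_i,E_i')/\dist^2(w_i,E_i)$.
If $W$ has independent standard normal entries, then $R_i$ has the law of $B_{\nu-i+1,n}$ conditionally on $w_1,\dots,w_{i-1}$.

\medskip\noindent\textbf{The cone $\K^+$.}
By the Cauchy--Schwarz inequality, $S^{-1}-aa^\top/(a^\top Sa)$ is positive semidefinite.
Thus every $D$ with $D^\top a=d$ satisfies
$$
\det(I+D^\top S^{-1}D)\geqslant1+\frac{\|d\|^2}{a^\top Sa},
$$
with equality at $D=Sad^\top/(a^\top Sa)$.
For $D=X-M$, the condition $M\in\K^+$ says exactly that $d\in X^\top a-C$.
Minimizing over $d$ proves \eqref{eq:star}.

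Given $\Sigma$, choose $A$ with $A\Sigma A^\top=I$ whose first row is a positive multiple of $a^\top$.
Then $A\K^+$ consists of the matrices whose first row lies in $C$.
By \eqref{eq:equivariance}, we may assume that $\Sigma=I$ and $a=e_1$.
Combining \eqref{eq:star} and \eqref{eq:gram} gives
\begin{equation} \label{eq:factor}
\Lambda_{01}(\K^+)=R^*\prod_{i=2}^pR_i,\qquad R^*:=\frac{\|z_1\|^2+\dist^2(x_1,C)}{\|z_1\|^2+\|x_1\|^2}.
\end{equation}
The product over $i\geqslant2$ is independent of $w_1$ and has the law of $U_{p-1,n,\nu-1}$.
By (F1), $R^*$ is a mixture of the variables $B_{\nu+n-j,j}$ with weights $v_j(C)$.
This gives $G_C^+$.

\medskip\noindent\textbf{The cone $\K^-$.}
Now choose $A$ with $A\Sigma A^\top=I$ and $Ab$ a positive multiple of $e_p$.
We may then assume that $\Sigma=I$, and that $\K^-$ consists of the matrices whose last row lies in $C$ and whose other rows vanish.
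The Gram--Schmidt formula gives
\begin{equation} \label{eq:Qminus}
Q(\K^-)=\dist^2(w_p,C+E_p)\prod_{i=1}^{p-1}\dist^2(w_i,E_i).
\end{equation}

Let $V:=E_p'\cap E_p^\perp$, and let $T$ be the restriction to $\R^n$ of the orthogonal projection onto $E_p^\perp$.
Since $\R^n\cap E_p=\{0\}$, the map $T$ is an isomorphism from $\R^n$ onto $V$.
Let $g$ be the projection of $w_p$ onto $V$, and let $\xi:=\dist^2(w_p,E_p')$.
Then
$$
\dist^2(w_p,C+E_p)=\xi+\dist^2(g,TC),\qquad\dist^2(w_p,E_p)=\xi+\|g\|^2.
$$
Set $U:=\prod_{i<p}R_i$, which has the law of $U_{p-1,n,\nu}$.
From \eqref{eq:gram} and \eqref{eq:Qminus},
\begin{equation} \label{eq:minus}
\Lambda_{01}(\K^-)=\frac{\xi+\dist^2(g,TC)}{\xi+\|g\|^2},\qquad
\Lambda_{12}(\K^-)=U\,\frac{\xi}{\xi+\dist^2(g,TC)}.
\end{equation}
Condition on $w_1,\dots,w_{p-1}$, which determine $U$ and $T$.
Then $g$ is standard normal in $V$, and $\xi\sim\chi_{\nu-p+1}^2$ is independent of $g$.
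By (F1), the two fractions in \eqref{eq:minus} are conditionally mixtures of $B_{\nu-p+1+n-j,j}$ and of $B_{\nu-p+1,n-j}$, respectively, with the random weights $v_j(TC)$.
To obtain $G_C^-$ and $F_C$, it remains to show that
\begin{equation} \label{eq:decouple}
\E\{h(U)\,v_j(TC)\}=v_j(C)\,\E h(U)
\end{equation}
for every bounded measurable function $h$.

For an orthogonal $n\times n$ matrix $O$, let $\tilde O:=\operatorname{diag}(O,I_\nu)$, and replace $w_i$ by $\tilde O^\top w_i$ for all $i<p$.
This preserves the joint law of these rows.
It also preserves the value of $U$, because $\tilde O$ is an isometry that maps $\R^n$ onto itself.
It changes $E_p$ to $\tilde O^\top E_p$, and hence $T$ to $\tilde O^\top TO$.
Intrinsic volumes are invariant under isometries, so
$$
\E\{h(U)\,v_j(TC)\}=\E\{h(U)\,v_j(TOC)\}.
$$
Averaging over $O$ and applying Lemma~\ref{lem:rotation} for each fixed $T$ proves \eqref{eq:decouple}. \qed

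\subsubsection*{Proof of Theorem~\ref{thm:homogeneity}}

For any reducing pair, $\K^-\subset\K\subset\K^+$, and so
$$
\Lambda_{01}(\K^+)\leqslant\Lambda_{01}(\K)\leqslant\Lambda_{01}(\K^-).
$$
By Lemma~\ref{lem:pivots}, the null rejection probability lies between $G_C^-(\lambda)$ and $G_C^+(\lambda)$ for every $\Sigma$.

To prove sharpness, let $W_0$ have independent standard normal entries, so that $A_tW_0$ follows the null model with covariance $\Sigma_t$.
By \eqref{eq:equivariance}, both statistics satisfy
$$
\Lambda(\K;A_tW_0)=\Lambda(\K_t;W_0),\qquad\K_t:=\{M:A_tM\in\K\}.
$$
Since $A_tb=b$ and $a^\top A_t=a^\top$, we have $\K^-\subset\K_t\subset\K^+$.
In what follows, $Q$ and $\Gamma$ are evaluated at a fixed $W_0$ for which $S$ is positive definite.

Suppose first that Assumption~\ref{ass:outer} holds.
Let $M$ attain $Q(\K^+)$, and put $M^\varepsilon:=M+\varepsilon bm_0^\top$ for $\varepsilon>0$.
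We have $PM\in\K$ because $M^\top a\in C$.
Hence $PM^\varepsilon=PM+\varepsilon bm_0^\top$ is an interior point of $\K$.
As $A_tM^\varepsilon\to PM^\varepsilon$ when $t\to0$, it follows that $M^\varepsilon\in\K_t$ for all small $t$.
For such $t$,
$$
Q(\K^+)\leqslant Q(\K_t)\leqslant\det\Gamma(M^\varepsilon).
$$
Letting $t\to0$ and then $\varepsilon\to0$ gives
\begin{equation} \label{eq:limit-plus}
\lim_{t\to0}Q(\K_t)=Q(\K^+).
\end{equation}

Suppose next that Assumption~\ref{ass:inner} holds, and let $M^t$ attain $Q(\K_t)$.
These matrices are bounded, by \eqref{eq:coercive} and the fact that $0\in\K_t$.
Let $M$ be their limit along a sequence $t\to\infty$.
Along this sequence,
$$
t^{-1}A_tM^t=t^{-1}PM^t+(I-P)M^t\longrightarrow(I-P)M,
$$
so $(I-P)M\in\K$.
Since $a^\top(I-P)=0$, Assumption~\ref{ass:inner} forces $(I-P)M=0$.
We also have $M\in\K^+$, and thus $M=PM\in\K^-$.
Every limit point of $Q(\K_t)$ is therefore at least $Q(\K^-)$.
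Together with $Q(\K_t)\leqslant Q(\K^-)$, this yields
\begin{equation} \label{eq:limit-minus}
\lim_{t\to\infty}Q(\K_t)=Q(\K^-).
\end{equation}

By \eqref{eq:limit-plus} and \eqref{eq:limit-minus}, $\Lambda_{01}(\K_t;W_0)$ converges almost surely to $\Lambda_{01}(\K^+;W_0)$ in the first case, and to $\Lambda_{01}(\K^-;W_0)$ in the second.
The limiting distribution functions are continuous at $\lambda$, so the rejection probabilities converge to $G_C^+(\lambda)$ and $G_C^-(\lambda)$, respectively. \qed

\subsubsection*{Proof of Theorem~\ref{thm:fit}}

Let $M\in\K$, and write $X=M+X_0$.
Since $\K$ is a convex cone, $M+\K^-\subset\K$.
Consequently
$$
\Lambda_{12}\{\K;(X,Z)\}\geqslant\Lambda_{12}\{\K^-;(X_0,Z)\}.
$$
The matrix $X_0$ has mean zero, so Lemma~\ref{lem:pivots} bounds the rejection probability by $F_C(\lambda)$.
At $M=0$ and $\Sigma=\Sigma_t$, the statistic has the law of $\Lambda_{12}(\K_t;W_0)$.
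By \eqref{eq:limit-minus}, this converges almost surely to $\Lambda_{12}(\K^-;W_0)$ as $t\to\infty$.
The continuity of $F_C$ completes the proof. \qed

\subsubsection*{Proof of Corollary~\ref{cor:cone-order}}

Choose $b$ in the interior of $K$.
Since $K$ contains no line, there is a vector $a$ with $a^\top y>0$ for all nonzero $y\in K$, and we normalize it so that $a^\top b=1$.
Then $PK\subset K$, so $(a,b)$ is a reducing pair.

The means $\mu_i=\theta_ib$ satisfy \eqref{eq:order} exactly when $\theta_i\leqslant\theta_j$ for all $i\prec j$.
Thus $C$ is the canonical form of the univariate restriction.
Choosing $\theta$ so that all these inequalities are strict gives an interior point of the set defined by \eqref{eq:order}.
The linear map from the means to $M$ is onto, and hence open, so Assumption~\ref{ass:outer} holds.

Finally, suppose that $M\in\K$ and $M^\top a=0$.
Then $a^\top\mu_i$ does not depend on $i$.
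By the choice of $a$, we have $\mu_i=\mu_j$ whenever $i\prec j$.
Connectedness gives $M=0$, which verifies Assumption~\ref{ass:inner}. \qed

\subsubsection*{Proof of Corollary~\ref{cor:nested}}

For (i), take $a=e_1$ and $b=(1,\dots,1)^\top$.
Then $P$ replaces every row by the first, so it preserves $\K$, and $C=C_1$.
Any interior point $m_0$ of $C_1$ satisfies Assumption~\ref{ass:outer}.

For (ii), take $a=(1,\dots,1)^\top$ and $b=e_p$.
Then $P$ puts the sum of the rows in the last row and sets the other rows to zero.
It preserves $\K$, and $C=C_p$.
As $C_p$ contains no line, a sum of its elements vanishes only if each term does.
This is Assumption~\ref{ass:inner}. \qed

\subsubsection*{Proof of Corollary~\ref{cor:small}}

Here $p=n=2$ and $(v_0,v_1,v_2)=(1/3,1/2,1/6)$.
We have $\Prob(B_{r,2}\leqslant\lambda)=\lambda^{r/2}$, and one integration gives $\Prob(B_{\nu,2}B_{\nu-1,2}\leqslant\lambda)=w(\lambda)$.
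The identity $B_{r,s}B_{r+s,u}\sim B_{r,s+u}$ shows that $B_{\nu-1,2}B_{\nu+1,1}$ and $B_{\nu-1,1}B_{\nu,2}$ both have the law of $B_{\nu-1,3}$.
Substituting into \eqref{eq:Gplus} and \eqref{eq:F} gives the result. \qed

\subsubsection*{Proof of Theorem~\ref{thm:power}}

Lemma~\ref{lem:pivots} gives the exact null rejection probability.
The inclusion of the rejection regions follows from $\Lambda^*\leqslant\Lambda_{01}(\K)$.

\medskip\noindent\textbf{Unbiasedness.}
As in the proof of Lemma~\ref{lem:pivots}, reduce to $\Sigma=I$ and $a=e_1$.
The rows are then independent, and $m:=\E x_1$ lies in $C$.
For $i\geqslant2$, the mean of $w_i$ lies in $\R^n\subset E_i'$.
Conditionally on the preceding rows, we can therefore write $R_i=\xi/(\xi+\eta)$, where $\xi\sim\chi_{\nu-i+1}^2$ and $\eta$ is an independent noncentral $\chi_n^2$ variable.
Thus $R_i$ is conditionally stochastically smaller than $B_{\nu-i+1,n}$.
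Replacing $R_p,\dots,R_2$ in \eqref{eq:factor} one at a time gives
\begin{equation} \label{eq:power-bound}
\Prob(\Lambda^*\leqslant\lambda_\alpha)\geqslant\Prob(R^*\,U_{p-1,n,\nu-1}\leqslant\lambda_\alpha),
\end{equation}
where the Wilks variable is independent of $R^*$.

It remains to show that $\Prob(R^*>u)$ is no larger at $m\in C$ than at $m=0$, for every $u>0$.
This univariate fact is due to \cite{Hu/Wright:1994}, and we give a direct argument.
For $m\neq0$, write $x_1=y+sm/\|m\|$ with $y\perp m$.
The law of $(y,z_1)$ is the same as under the null, and $s\sim\mathcal N(\|m\|,1)$ is independent of it.
Given $(y,z_1)$, the event $R^*>u$ is
$$
\|z_1\|^2+\dist^2(y+sm/\|m\|,C)>u\,(\|z_1\|^2+\|y\|^2+s^2).
$$
The left-hand side is nonincreasing in $s$, because $m\in C$.
Hence, if the inequality holds at some $s\geqslant0$, it holds throughout $[-s,s]$.
Its solution set is therefore the disjoint union of an interval symmetric about zero, possibly empty, and a subset of $(-\infty,0)$.
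Neither part has larger probability under $\mathcal N(\|m\|,1)$ than under $\mathcal N(0,1)$.
The right-hand side of \eqref{eq:power-bound} is thus at least $G_C^+(\lambda_\alpha)=\alpha$.

\medskip\noindent\textbf{Strict improvement.}
Choose $X_0\in\K^+\setminus\K$, and consider the data $S=I$ and $X=cX_0$ with $c>0$.
Then
$$
\Lambda^*=\det(I+c^2X_0X_0^\top)^{-1}<\Lambda_{01}(\K).
$$
As $c$ grows, $\Lambda^*$ decreases strictly from $1$ to $0$.
Take $c$ slightly larger than the value at which $\Lambda^*=\lambda_\alpha$.
By continuity, $\Lambda^*<\lambda_\alpha<\Lambda_{01}(\K)$ on a nonempty open set of pairs $(X,S)$, and this set has positive probability under every $(M,\Sigma)$.
In particular, the likelihood ratio test has rejection probability below $\alpha$ at $M=0$.
By continuity, the same holds at small nonzero $M\in\K$, so it is biased. \qed

\subsubsection*{Proof of Theorem~\ref{thm:mle}}

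Let $f(D):=\ln\det(I+DD^\top)$, so that $\ln\rho(M)=f\{S^{-1/2}(X-M)\}$.
We first prove the following claim.

\medskip\noindent\textbf{Claim.}
\emph{Let $\phi(t)=f(D+tY)$, where $Y\neq0$ and $f(D)<\ln4$. If $\phi'(0)=0$, then $\phi''(0)>0$.}

\medskip
The function $f$ is unchanged by appending zero rows or columns, and by orthogonal transformations on either side.
We may thus take $D$ square and diagonal, with entries $\sigma_1\geqslant\sigma_2\geqslant\dots\geqslant0$.
Write $\tau_i=1+\sigma_i^2$, $\Delta=I+DD^\top$ and $Y=(y_{ij})$.
Differentiation gives $\phi'(0)=2\sum_i\sigma_iy_{ii}/\tau_i$ and
\begin{align}
\phi''(0)&=2\tr(\Delta^{-1}YY^\top)-\tr\big[\{\Delta^{-1}(YD^\top+DY^\top)\}^2\big]\notag\\
&=2\sum_{i,j}\frac{y_{ij}^2-\sigma_i\sigma_jy_{ij}y_{ji}}{\tau_i\tau_j}.\label{eq:hessian}
\end{align}
For $i\neq j$, we have $(1+\sigma_i\sigma_j)^2\leqslant\tau_i\tau_j<4$, so $\sigma_i\sigma_j<1$.
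The off-diagonal terms in \eqref{eq:hessian} therefore form a positive definite quadratic form in the off-diagonal entries of $Y$.

Put $u_i=y_{ii}/\tau_i$.
It remains to show that $\sum_i(1-\sigma_i^2)u_i^2>0$ whenever $u\neq0$ and $\sum_i\sigma_iu_i=0$.
This is clear if $\sigma_1<1$.
Otherwise, let
$$
x=\sigma_1^2\geqslant1,\qquad z=\sum_{i\geqslant2}\sigma_i^2,\qquad q=\sum_{i\geqslant2}u_i^2.
$$
The linear constraint implies $q>0$, and the Cauchy--Schwarz inequality gives $u_1^2\leqslant zq/x$.
Moreover, $(1+\sqrt{xz})^2\leqslant(1+x)(1+z)\leqslant\prod_i\tau_i<4$, so $xz<1$.
Using $2-1/x\leqslant x$, we obtain
$$
\sum_i(1-\sigma_i^2)u_i^2\geqslant(1-z)q-(x-1)\frac{zq}{x}=q\{1-z(2-1/x)\}\geqslant q(1-xz)>0.
$$
This proves the claim.

\medskip\noindent\textbf{Part (i).}
Suppose that $f(D_0)$ and $f(D_1)$ are at most $\ell<\ln4$, but that $f$ exceeds $\ell$ somewhere on the segment joining $D_0$ and $D_1$.
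The function
$$
\psi(s):=\max_{0\leqslant t\leqslant1}f\{s(1-t)D_0+stD_1\}
$$
is continuous, with $\psi(0)=0\leqslant\ell<\psi(1)$.
Choose $s\in(0,1]$ with $\ell<\psi(s)<\ln4$.
Since $f(sD_i)\leqslant f(D_i)\leqslant\ell$, the maximum defining $\psi(s)$ is attained at an interior value of $t$.
There the first derivative vanishes and the second is nonpositive, which contradicts the claim.

\medskip\noindent\textbf{Part (ii).}
Suppose that $M\in\K$, $M\neq\hat M$ and $\rho(M)\leqslant\rho(\hat M)$.
Let $\phi(t)=\ln\rho\{\hat M+t(M-\hat M)\}$.
By (i), $\phi(t)\leqslant\phi(0)$ on $[0,1]$.
By \eqref{eq:stationary}, $\phi'(0)\geqslant0$, and hence $\phi'(0)=0$.
The claim now gives $\phi(t)>\phi(0)$ for small $t>0$, a contradiction.

\medskip\noindent\textbf{Part (iii).}
Let $\Phi(M)$ be the minimizer of $\tr\{\Gamma(M)^{-1}\Gamma(M')\}$ over $M'\in\K$, so that $M_{r+1}=\Phi(M_r)$.
This objective is a strictly convex quadratic whose coefficients are continuous in $M$.
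Hence the minimizer is unique and $\Phi$ is continuous.
Concavity of $\ln\det$ gives
$$
\ln\rho(M')\leqslant\ln\rho(M)+\tr\{\Gamma(M)^{-1}\Gamma(M')\}-p.
$$
For $M\in\K$, it follows that $\rho\{\Phi(M)\}<\rho(M)$ unless $\Phi(M)=M$.
Thus $\rho(M_r)$ decreases to a limit below $4$, and the iterates are bounded by \eqref{eq:coercive}.
Any limit point $\hat M$ satisfies $\rho\{\Phi(\hat M)\}=\rho(\hat M)$, so it is a fixed point and hence stationary.
By (ii), it is the unique minimizer, and the whole sequence converges to it.

\medskip\noindent\textbf{Part (iv).}
Here $p=n=2$, and $\K=\{M:MN\geqslant0\text{ entrywise}\}$.
The columns of $N$ are the canonical unit vectors for the two successive differences, so that
$$
N^\top N=I-\tfrac12J,\qquad J:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Let $\sigma=\sqrt c/2\in(1,\sqrt2\,]$, and take
$$
S=(N^\top N)^{-1},\qquad X=(J-\sigma I)N^{-1}.
$$
For $M\in\K$, let $s_1$ and $s_2$ be the singular values of $N(M-X)$.
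Then
$$
s_1+s_2\geqslant\tr\{N(M-X)\}=\tr(MN)+2\sigma\geqslant2\sigma,
$$
and so
$$
\rho(M)=(1+s_1^2)(1+s_2^2)=(s_1+s_2)^2+(1-s_1s_2)^2\geqslant4\sigma^2=c.
$$
Now let $M=(1+t)JN^{-1}$ with $t=\pm\sqrt{\sigma^2-1}$.
These two matrices are distinct, and they belong to $\K$ because $|t|\leqslant1$.
For each of them, $N(M-X)=\sigma I+tNJN^{-1}$.
The matrix $NJN^{-1}$ has eigenvalues $\pm1$, and it is symmetric because $J$ commutes with $N^\top N$.
Hence $\{s_1,s_2\}=\{\sigma+t,\sigma-t\}$.
These numbers have sum $2\sigma$ and product $1$, so $\rho(M)=c$ at both points. \qed

\subsubsection*{Proof of Corollary~\ref{cor:mle}}

Let $M\in\K$ be the true mean.
By the inequality $\ln(1+x)\leqslant x$, the definition of $M_1$, and \eqref{eq:coercive},
$$
\ln\rho(M_1)\leqslant\tr\{(X-M_1)^\top S^{-1}(X-M_1)\}\leqslant\tr\{(X-M)^\top S^{-1}(X-M)\}\leqslant\rho(M)-1.
$$
By \eqref{eq:gram}, applied to the centered and standardized data, $1/\rho(M)$ has the law of $U_{p,n,\nu}$.
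This proves the inequality.

For the rate, take $h=(\nu-p)/2$.
With $\mathrm B$ denoting the beta function,
$$
\E\,U_{p,n,\nu}^{-h}=\prod_{i=1}^p\frac{\mathrm B\{(p-i+1)/2,\,n/2\}}{\mathrm B\{(\nu-i+1)/2,\,n/2\}}=O(\nu^{pn/2}),
$$
and Markov's inequality completes the proof. \qed

\end{document}
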